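# Lossless Slope Factorization of p-Adic Polynomials in Quasi-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caruso, Roe and Vaccon split a polynomial at a vertex of its Newton polygon by a quadratically convergent iteration. Its cost is governed by the area of a rectangle containing all the known digits. We give an iteration whose cost is quasi-linear in the number of these digits, for every Newton polygon and every Newton precision, and whose output multiplies back to the input on every known digit. Within the same bound we compute all the slope factors, each at its optimal precision. The convexity of the precision cannot be dropped unless the exponent of matrix multiplication is 2.

## 1. Introduction

A polynomial over a complete discrete valuation field has one factor for each edge of its Newton polygon, and most local factorization methods begin by separating these factors. This paper determines the cost of that step, up to logarithmic factors, in the Newton model of precision.

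Let $P$ have degree $n$ and a nonzero constant term. Its Newton function $\nu=\mathrm{NF}(P)$ is the largest convex function on $[0,n]$ lying below the valuations of the coefficients. An edge of slope $\sigma_j$ and length $n_j$ gives a monic divisor $g_j$ of degree $n_j$ whose roots have valuation $-\sigma_j$. We call it the $j$-th *slope factor*.

A *Newton precision* is a second convex function $\varphi\ge\nu$: the coefficient of $X^x$ is known up to an error of valuation at least $\varphi(x)$. The known digits correspond to the lattice points between the two graphs. Up to a constant factor, the number of digits and coefficients of the input is therefore
$$D=\sum_{x=0}^n\big(1+\varphi(x)-\nu(x)\big).$$

Suppose that $\nu$ has a vertex at $d$, where its slope jumps by $\kappa$. The main theorem of Caruso, Roe and Vaccon [5, Theorem 4.1] gives a sequence $(A_i)$ converging to the corresponding divisor $A_\infty$, with $\mathrm{NF}(A_\infty-A_i)\ge\nu+2^i\kappa$. The resulting algorithm costs $\tilde O(nH)$, where $H=\max\varphi-\min\nu$. Optimal accuracy is obtained there under a first-order hypothesis (H) on the precision.

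Hensel lifting for weighted valuations has since been developed in [8, 10, 11]. The closest result is due to Weimann [11, Theorem 2], for monic polynomials over $k((t))$ with separable edge polynomials. Enclose the graph of $\nu$ in a strip of any rational slope, of minimal height $H_0$ for that slope. For $H\ge H_0$, he computes the irreducible factorization up to height $H$ above the bottom of the strip in time $\tilde O(nH)$, plus factorizations over $k$ of total degree at most $n$. The factors are guaranteed at relative precision $H-H_0$. He also suggests looking at Newton precision as a way to follow the shape of the polygon.

Both bounds are areas of parallelograms containing all the digits, and can be much larger than $D$. If $\nu(x)=x^2$ and $\varphi=\nu+N$, they are of order at least $n^3$, while $D=(n+1)(N+1)$. If $\nu$ is bounded, the constant term has $n$ digits and the other coefficients have $O(1)$ digits, they are of order at least $n^2$, while $D=O(n)$.

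Over the complex numbers, and at constant relative precision, the dependence on the height of the polygon has been removed for multiplication [7, 3], and for evaluation and well-conditioned roots [9]. These works, like [2], cut the polygon into almost straight pieces. We use this idea as well.

**Main Results.** Theorem 4.1 gives an iteration with the same starting point as that of [5]. For exact input it has the same limit and satisfies
$$\mathrm{NF}(A_\infty-A_i)\ge\nu+(2^{i+1}-1)\kappa .$$
The term $A_i$ costs $\tilde O(n(1+2^i\kappa))$, whatever the polygon. At an arbitrary nondegenerate Newton precision, the iteration stops after $\tilde O(D)$ operations and returns two factors whose product agrees with $P$ on every known digit. The better exponent only saves one iteration. The substance lies in the cost and in the accuracy.

The cost is optimal up to logarithmic factors, since the output determines the input. The accuracy is optimal too: the output is the exact factorization of a polynomial indistinguishable from $P$, so it is correct at any precision, including any lattice precision, to which the factors are determined. No hypothesis such as (H) is needed.

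Theorem 4.3 computes all the slope factors in total time $\tilde O(D)$, each being the exact factor of a polynomial indistinguishable from $P$. One may further ask that this polynomial be the same for all $s$ factors. We achieve this in time $\tilde O(D)$ when $\varphi-\nu$ is concave, which covers flat precision and constant relative precision. For a general $\varphi$ we only prove $\tilde O(sD)$ for this stronger requirement.

Finally, Theorem 4.7 shows that for non-convex $\varphi$ the problem can require $\Omega(D^{\omega/2})$ operations, where $\omega$ is the exponent of matrix multiplication.

**Organization of the paper.** Section 2 covers the known digits by pieces of small total area. Section 3 uses this covering to multiply, to divide, and to solve the linearized factorization equation, which is the main difficulty. Section 4 contains the iteration, the computation of all the factors, and the lower bound.

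**Notations.** Let $K$ be a complete field with surjective valuation $\operatorname{val}:K^\times\to\mathbb Z$, ring of integers $W$ and uniformizer $\pi$. Elements are expanded in powers of $\pi$, with digits in a fixed set of representatives containing $0$ and $1$.

An interval is a set of consecutive integers, and $|U|$ is its cardinality. For a Laurent polynomial $F$, we write $F[x]$ for the coefficient of $X^x$ and $F|_U$ for the part supported on $U$. For $\lambda\in\mathbb Q$ we use the valuation
$$v_\lambda(F)=\min_x\big(\operatorname{val}F[x]-\lambda x\big).$$

We assume random access to digits. Sums and products of polynomials of length $n$ over $W/\pi^N$ are assumed to cost $\tilde O(nN)$, and the inverse of a unit $\tilde O(N)$. This holds for $k((t))$ when counting operations in $k$, and for $\mathbb Q_p$ when counting bit operations, up to a factor $\tilde O(\log p)$. Operations on valuations and slopes are counted at unit cost. They involve rationals of $O(\tau+\log n)$ bits if those of the input have $\tau$ bits. All our algorithms are deterministic and use no extension of $K$.

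## 2. Precision data

### 2.1 Newton precision

For a function $\psi:I\to\mathbb Q$ on an interval, let $\Lambda(\psi)$ be the set of $F$ supported on $I$ with $\operatorname{val}F[x]\ge\psi(x)$ for all $x$. Following [5], a class $P+\Lambda(\psi)$ is a polynomial at *jagged precision*, and at *Newton precision* if $\psi$ is convex. Convex functions on finite intervals are called *Newton functions*. We set $\Lambda(+\infty)=0$.

To *round $F$ at $\psi$* is to erase the digits of index at least $\psi(x)$ in each $F[x]$. Rounding has two immediate properties.

- **(R1)** If $F\in\Lambda(\psi)+\Lambda(\chi)$, its rounding at $\psi$ lies in $\Lambda(\chi)$.
- **(R2)** If $F-G\in\Lambda(\chi)$, their roundings at $\psi$ differ by an element of $\Lambda(\chi)$.

For Newton functions, put $(\alpha\otimes\beta)(x)=\min_{i+j=x}(\alpha(i)+\beta(j))$. This is a Newton function, and
$$\Lambda(\alpha)\Lambda(\beta)\subset\Lambda(\alpha\otimes\beta),\qquad \mathrm{NF}(FG)=\mathrm{NF}(F)\otimes\mathrm{NF}(G).$$
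Here $\mathrm{NF}(F)$ is defined on the smallest interval containing the support of $F$.

A precision $\varphi$ on $P$ is *nondegenerate* if $\varphi\ge\nu$, with strict inequality at the vertices and endpoints of $\nu$. Every element of $P+\Lambda(\varphi)$ then has Newton function $\nu$.

We always take the representative $P$ rounded at $\varphi$ and treat it as exact. Solving our problems for this representative at precision $\varphi+1$ solves them at precision $\varphi$. In the proofs of upper bounds we may therefore assume
$$h:=\varphi-\nu\ge1,\qquad D=\sum_x h(x).$$

### 2.2 Covering the digits

Let $\gamma$ be a Newton function on $I$. Denote by $\gamma^\lambda$ the largest affine function of slope $\lambda$ below $\gamma$. For $r>0$ define the interval
$$U_\gamma(\lambda,r)=\{x\in I:\gamma(x)\le\gamma^\lambda(x)+r\}.$$
Both can be found by binary search.

**Lemma 2.1.**

*(a) For every integer $c\ge1$, we have $|U_\gamma(\lambda,cr)|\le2c\,|U_\gamma(\lambda,r)|$.*

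*(b) If $\gamma=\alpha\otimes\beta$, then $\gamma^\lambda(i+j)=\alpha^\lambda(i)+\beta^\lambda(j)$ and $|U_\alpha(\lambda,r)|\le|U_\gamma(\lambda,r)|$.*

*Proof.* Let $x_0$ be a zero of $\gamma-\gamma^\lambda$, and write $U_\gamma(\lambda,r)=[x_0-s,x_0+t]$. By convexity, $\gamma-\gamma^\lambda>cr$ at all points $x\ge x_0+c(t+1)$ and $x\le x_0-c(s+1)$ of $I$. This gives (a).

The identity in (b) follows from the definitions. If $\beta(j_0)=\beta^\lambda(j_0)$, it gives $U_\alpha(\lambda,r)+j_0\subset U_\gamma(\lambda,r)$. ∎

A finite family of intervals has a subfamily with the same union which covers each point at most twice, and a greedy scan finds one. We call it a *thin subfamily*. The next statement is an elementary planar variant of the economic cap coverings of Bárány and Larman [1].

**Proposition 2.2.** *Let $\varphi\ge\gamma+1$ be Newton functions on $I$, and let $D=\sum(\varphi-\gamma)$. In time $\tilde O(D)$ one can find a set $\mathcal F$ of pairs $(\lambda,r)$, with $r\ge1$, such that*
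$$\sum_{(\lambda,r)\in\mathcal F}r\,|U_\gamma(\lambda,r)|=O(D\log 2D),$$
*and for each $x\in I$ a pair in $\mathcal F$ with $\varphi(x)\le\gamma^\lambda(x)+r$.*

*Proof.* Put $h=\varphi-\gamma$. For each $x$, choose a supporting line of $\varphi$ at $x$ and write it as $\gamma^{\lambda_x}+\rho_x$. Then
$$h\ge\rho_x-(\gamma-\gamma^{\lambda_x})\quad\text{on } I,$$
with equality at $x$. Hence $1\le h(x)\le\rho_x\le D$ and $x\in U_\gamma(\lambda_x,\rho_x)$.

Fix $m\in\{1,2,4,\dots\}$ with $m\le D$, and consider the points $x$ with $m\le\rho_x<2m$. Extract a thin subfamily from their intervals $U_\gamma(\lambda_x,2m)$. For each selected slope $\lambda$, put $(\lambda,4m)$ in $\mathcal F$.

Each point under consideration lies in a selected $U_\gamma(\lambda,2m)$ and has $h(x)<2m$. Thus $\varphi(x)\le\gamma^\lambda(x)+4m$. Moreover $h\ge m/2$ on $U_\gamma(\lambda,m/2)$, so Lemma 2.1 gives
$$4m\,|U_\gamma(\lambda,4m)|\le64m\,|U_\gamma(\lambda,m/2)|\le128\sum_{y\in U_\gamma(\lambda,m/2)}h(y).$$
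By thinness, each value of $m$ contributes at most $256D$. ∎

**Corollary 2.3.** *If in addition $\gamma=\alpha\otimes\beta$, one can compute in time $\tilde O(D)$ a Newton function $\hat\alpha\ge\alpha+1$ such that*
$$\sum(\hat\alpha-\alpha)=\tilde O(D),\qquad\Lambda(\hat\alpha)\Lambda(\beta)\subset\Lambda(\varphi).$$
*When $\varphi=\gamma+N$, one may take $\hat\alpha=\alpha+N$.*

*Proof.* Take the maximum of $\alpha+1$ and of the functions $\alpha^\lambda+r$ for $(\lambda,r)\in\mathcal F$. The difference $\alpha^\lambda+r-\alpha$ is at most $r$, and is negative outside $U_\alpha(\lambda,r)$. Lemma 2.1(b) then gives the bounds on the sum and on the cost, as well as $\hat\alpha(i)+\beta(j)\ge\varphi(i+j)$. The last assertion is clear. ∎

## 3. Multiplication and division

### 3.1 Multiplication

We begin with a single slope. For $k((t))$, the following bound is proved in [11] by sparse multiplication.

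**Lemma 3.1.** *Let $F$ and $G$ be supported on intervals of length at most $w$, with $v_\lambda(F)\ge c$ and $v_\lambda(G)\ge c'$. For $r>0$, one can compute $FG$ up to an error $E$ with $v_\lambda(E)\ge c+c'+r$ in time $\tilde O(w(1+r))$.*

*Proof.* Write $F[i]=\pi^{s_i}F'[i]$ with $s_i=\lceil\lambda i+c\rceil$, and $G[j]=\pi^{t_j}G'[j]$ with $t_j=\lceil\lambda j+c'\rceil$. Split $F$ into two parts according to whether $s_i-\lambda i-c$ lies in $[0,\frac12)$ or in $[\frac12,1)$. Split $G$ likewise. It suffices to multiply one part by one part.

For $i+j=x$, the integer $s_i+t_j$ then lies in a half-open real interval of length one which depends only on $x$. It is therefore an explicit function $u(x)\ge\lambda x+c+c'$. The desired coefficient is $\pi^{u(x)}(F'G')[x]$, and it is enough to compute $F'G'$ modulo $\pi^{\lceil r\rceil}$. ∎

**Proposition 3.2.** *Let $\alpha,\beta,\varphi$ be Newton functions, with $\gamma=\alpha\otimes\beta$ and $\varphi\ge\gamma+1$. For $F\in\Lambda(\alpha)$ and $G\in\Lambda(\beta)$, one can compute $FG$ modulo $\Lambda(\varphi)$ in time $\tilde O(\sum(\varphi-\gamma))$.*

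*Proof.* For $(\lambda,r)\in\mathcal F$, restricting $F$ to $U_\alpha(\lambda,r)$ and $G$ to $U_\beta(\lambda,r)$ does not change $FG$ modulo $\Lambda(\gamma^\lambda+r)$. By Lemmas 2.1(b) and 3.1, this class can be computed in time $\tilde O(r|U_\gamma(\lambda,r)|)$. By Proposition 2.2, these classes give every coefficient at the required precision, within the announced cost. ∎

### 3.2 Truncated divisions

For the rest of this section, $\nu$ is the Newton function of a Laurent polynomial on $I=[-d,n-d]$, with $0<d<n$. It has a vertex at $0$, and $\nu(0)=0$. We fix a Newton function $\varphi$ with $h=\varphi-\nu\ge1$, and set
$$D=\sum h,\quad\lambda_0=-\nu(-1),\quad\lambda_1=\nu(1),\quad\kappa=\lambda_1-\lambda_0,\quad\mu=\frac{\lambda_0+\lambda_1}2.$$
The slopes have denominators at most $n$, so $\kappa\ge n^{-2}$.

Convexity gives $\nu(x)\ge\max(\lambda_0x,\lambda_1x)$ and, for $i\le0\le j$,
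$$\nu(i+j)\le\begin{cases}\lambda_1i+\nu(j)&\text{if }i+j\ge0,\\ \nu(i)+\lambda_0j&\text{if }i+j\le0.\end{cases}\tag{1}$$
Consequently
$$\nu(i)+\nu(j)\ge\nu(i+j)+\kappa\min(-i,j).\tag{2}$$

A pair $(a,b)$ of elements of $\Lambda(\nu)$ is *admissible* if $a$ is supported on $[-d,0]$, $b$ is supported on $[0,n-d]$, $a[0]=1$ and $\operatorname{val}(b[0]-1)\ge\kappa$. Fix such a pair.

Write $F_-$ and $F_+$ for the parts of $F$ supported on $x<0$ and on $x\ge0$. The linearization of the product $ab$ is
$$T\delta=b\,\delta_-+a\,\delta_+.$$
By (2), $T$ preserves each $\Lambda(\nu+m)$. For $\delta\in\Lambda(\nu)$, Proposition 3.2 computes $T\delta$ modulo $\Lambda(\varphi)$ in time $\tilde O(D)$.

The two diagonal blocks of $T$ are triangular. Given $e$, define $L=L(e)$ on $x<0$ by increasing $x$, and $R=R(e)$ on $x\ge0$ by decreasing $x$, using
$$L[x]=\frac1{b[0]}\Big(e[x]-\sum_{i<x}L[i]\,b[x-i]\Big),\qquad R[x]=e[x]-\sum_{j>x}R[j]\,a[x-j].$$
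Each coefficient is rounded at $\varphi(x)$ as soon as it is obtained, and is treated as exact afterwards.

**Lemma 3.3.** *Let $m>0$ and $e\in\Lambda(\nu+m)$.*

*(a) We have $(e-bL)_-\in\Lambda(\varphi)$ and $(e-aR)_+\in\Lambda(\varphi)$.*

*(b) We have $L,R\in\Lambda(\nu+m)$, $v_{\lambda_1}(L)\ge v_{\lambda_1}(e_-)$ and $v_{\lambda_0}(R)\ge v_{\lambda_0}(e_+)$.*

*(c) Both $L$ and $R$ can be computed in time $\tilde O(D)$.*

*Proof.* Part (a) holds by construction. Part (b) follows by induction from (2), $v_{\lambda_1}(b)\ge0$ and $v_{\lambda_0}(a)\ge0$, since rounding never lowers a valuation.

For (c) we use the usual divide-and-conquer division. To compute $L$ on $[s,t]$, first compute it on the left half $[s,r]$. Subtract $L|_{[s,r]}\cdot b|_{[0,l]}$ from $e$ on the right half, where $l=\min(t-s,n-d)$. Then treat the right half.

The function $\gamma=\nu|_{[s,r]}\otimes\nu|_{[0,l]}$ is at least $\nu$, and its domain lies in $[s,2t-s]$. At precision $\max(\varphi,\gamma+1)$, Proposition 3.2 computes the product in time quasi-linear in the sum of $h$ over $I\cap[s,2t-s]$. At a given depth of the recursion, these intervals cover each point a bounded number of times. There are $O(\log n)$ depths, and the leaf $x$ costs $\tilde O(h(x))$. The case of $R$ is symmetric. ∎

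### 3.3 The linearized equation

Alternating the two divisions solves $T\delta=e$, but very slowly when $\kappa$ is small. Solving the whole system to a uniform depth can cost much more than $D$. The following result avoids both problems.

**Proposition 3.4.** *Let $m>0$ and $e\in\Lambda(\nu+m)$. In time $\tilde O(D)$ one can compute $\delta\in\Lambda(\nu+m)$, given as a sum of at most three polynomials, such that*
$$e-T\delta\in\Lambda(\varphi)+\Lambda(\nu+3m/2).$$

We first solve the system on an interval where $\nu$ is almost straight. The inner iteration below is the classical one for a modular inverse, also used in [5].

**Lemma 3.5.** *With $m$ and $e$ as above, let $J'\subset I$ be an interval containing $0$ on which $\nu(x)\le\mu x+m/2$. Let $a',b',e'$ be the restrictions of $a,b,e$ to $J'$. In time $\tilde O(|J'|(1+m)\log n)$ one can compute $\delta\in\Lambda(\nu+m)$, supported on $J'$, such that*
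$$v_\mu(e'-b'\delta_--a'\delta_+)\ge3m/2.$$

*Proof.* The operator $T'\delta=b'\delta_-+a'\delta_+$ acts on the polynomials supported on $J'$. We have $v_\mu(a'-1)\ge\kappa/2$ and $v_\mu(b'-1)\ge\kappa/2$. Hence $\sum_k(1-T')^k$ converges to an inverse of $T'$. By (2), the exact solution $\delta^*=T'^{-1}e'$ lies in $\Lambda(\nu+m)$.

It is enough to find $\delta$ with $v_\mu(\delta-\delta^*)\ge3m/2$. Indeed, such a $\delta$ lies in $\Lambda(\nu+m)$ by the assumption on $J'$.

Let $-p=\min J'$, let $A=X^pa'$, which is monic, and let $E=X^pe'$. If $p=0$ then $\delta^*=e'$. Otherwise let $V$ be the inverse of $b'$ modulo $A$. Then $X^p\delta^*_-=VE\bmod A$, and $\delta^*_+$ is the quotient of $E-b'X^p\delta^*_-$ by $A$.

The leading term of $A$ attains $v_\mu(A)$, so reduction modulo $A$ does not lower $v_\mu$. The sequence
$$V_0=1,\qquad V_{k+1}=V_k(2-b'V_k)\bmod A$$
therefore satisfies $v_\mu(V_k)\ge0$ and $v_\mu(V-V_k)\ge2^{k-1}\kappa$. We need $O(\log(n(1+m)))$ terms to reach $m/2$.

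Perform the divisions by Newton inversion of $a'$ as a series in $X^{-1}$ [6, Chapter 9]. All the approximate inverses have $v_\mu\ge0$. The whole computation then consists of sums, truncations and products of length $O(|J'|)$. The lower bounds on $v_\mu$ add under products and give $v_\mu\ge m$ for the result. Compute each product by Lemma 3.1 with $r=m/2$. By the ultrametric inequality, every error stays $m/2$ above the corresponding bound, so the final error has $v_\mu\ge3m/2$. ∎

*Proof of Proposition 3.4.* Round $e$ at $\varphi$. To *apply a correction* $\delta\in\Lambda(\nu+m)$ will mean to replace $e$ by the rounding of $e-T\delta$ at $\varphi$. This costs $\tilde O(D)$. At all times $e\in\Lambda(\nu+m)$, and so $e[x]=0$ whenever $h(x)\le m$. The output is the sum of the corrections applied.

Put $\theta(x)=\min(\lambda_0x,\lambda_1x)$. This equals $\lambda_1x$ for $x\le0$ and $\lambda_0x$ for $x\ge0$, and $\theta(x)\le\mu x\le\nu(x)$. Call an index $x$ *settled* if
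$$\operatorname{val}e[x]\ge\theta(x)+3m/2.$$
We first settle every index with at most two corrections, then conclude with a third.

*Locating the unsettled indices.* Since $\nu-\theta$ is convex, the set
$$J=\{x\in I:\nu(x)\le\theta(x)+m/2\}$$
is an interval $[-p,q]$ containing $0$. Lemma 3.5 applies to each of its subintervals containing $0$. Set
$$S=\{x\in J:\varphi(x)>\mu x+m\},\qquad k=|S|.$$
Indices outside $J$ are always settled, because $e\in\Lambda(\nu+m)$. So are those of $J\setminus S$, where $h\le m$. We may thus assume $k\ge1$.

On $S$ we have $h>m/2$, whence
$$k(1+m)\le3D.\tag{3}$$
Since $\varphi$ is convex, $J\setminus S$ is an interval, possibly empty. Hence $S$ is contained in the union of
$$J_L=[-p,\,k-p-1]\qquad\text{and}\qquad J_R=[q-k+1,\,q].$$

Let $\bar a=a|_J$ and $\bar b=b|_J$. By the definition of $J$, we have $v_{\lambda_1}(a-\bar a)\ge m/2$ and $v_{\lambda_0}(b-\bar b)\ge m/2$. A correction has $v_{\lambda_0}\ge m$ and $v_{\lambda_1}\ge m$. Therefore
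$$T\delta\equiv\bar b\,\delta_-+\bar a\,\delta_+\pmod{\Lambda(\theta+3m/2)}.\tag{4}$$

*Case 1: $p+q<4k$.* Apply the correction given by Lemma 3.5 with $J'=J$. It settles $J$ by (4), and costs $\tilde O(D)$ by (3).

*Case 2: $p+q\ge4k$ and $q\ge p$.* Then $q\ge2k$. We first settle $J_L$.

- If $k\le p$, all its indices are negative, and we apply $L(e)$.
- If $k>p$, we use Lemma 3.5 with $J'=[-p,k]$, which contains $J_L$ and has at most $2k$ points. Here $a'=\bar a$, and $(\bar b-b')\delta_-$ is supported on $x>k-p$, away from $J_L$. By (4) and (3), this settles $J_L$ in time $\tilde O(D)$.

Next, for the updated $e$, apply the part $\delta$ of $R(e)$ supported on $x>q-k$. By Lemma 3.3(a) and triangularity, it settles $J_R$. The product $\bar a\delta$ is supported on $x>q-k-p\ge k-p$. By (4), the interval $J_L$ remains settled.

*Case 3: $p+q\ge4k$ and $p>q$.* This is the mirror image of Case 2. Settle $J_R$ by applying $R(e)$ if $k\le q$, and by Lemma 3.5 on $[-k,q]$ otherwise. In the latter case $(\bar a-a')\delta_+$ is supported on $x<q-k$. Then apply the part $\delta$ of $L(e)$ supported on $x<k-p$. It settles $J_L$, and $\bar b\delta$ is supported on $x<k-p+q\le q-k$, away from $J_R$.

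*The last correction.* Every index is now settled, so $v_{\lambda_1}(e_-)\ge3m/2$ and $v_{\lambda_0}(e_+)\ge3m/2$. Compute $L=L(e)$ and $R=R(e)$ for this $e$, and apply $L+R$. By Lemma 3.3(a),
$$e-T(L+R)\equiv-(bL)_+-(aR)_-\pmod{\Lambda(\varphi)}.$$
By Lemma 3.3(b) and (1), a term $L[i]b[j]$ with $i+j\ge0$ has valuation at least
$$3m/2+\lambda_1i+\nu(j)\ge3m/2+\nu(i+j).$$
Likewise, a term $a[i]R[j]$ with $i+j<0$ has valuation at least $\nu(i)+\lambda_0j+3m/2\ge\nu(i+j)+3m/2$. The right-hand side of the congruence thus lies in $\Lambda(\nu+3m/2)$. ∎

## 4. Slope factorization

Let $P\in K[X]$ have degree $n$, nonzero constant term and Newton function $\nu$.

### 4.1 A Newton iteration

Dividing $P$ by its coefficient at a vertex, and shifting $\varphi$ accordingly, costs $\tilde O(D)$ and loses no information. We may therefore normalize that coefficient to $1$.

**Theorem 4.1.** *Let $d$ be a vertex of $\nu$, with $0<d<n$ and $P[d]=1$. Put*
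$$\kappa=\nu(d+1)+\nu(d-1)-2\nu(d),\qquad m_i=(2^{i+1}-1)\kappa.$$
*Let $\varphi$ be a nondegenerate Newton precision on $P$, or $+\infty$. The iteration described below starts from $A_0=P|_{[0,d]}$ and $B_0=X^{-d}P|_{[d,n]}$, and converges to a pair $(A_\infty,B_\infty)$ with the following properties.*

*(a) $A_\infty$ is monic, $\mathrm{NF}(A_\infty)=\nu|_{[0,d]}$, and $A_\infty B_\infty\in P+\Lambda(\varphi)$.*

*(b) For all $i\ge0$, both $A_\infty-A_i$ and $X^d(B_\infty-B_i)$ lie in $\Lambda(\nu+m_i)$.*

*(c) If $\varphi$ is finite, the limit is reached after $O(\log D)$ steps, in total time $\tilde O(D)$. If $\varphi=+\infty$, the first $i$ steps take time $\tilde O(n(1+m_i))$.*

**Remark 4.2.** A monic divisor with Newton function $\nu|_{[0,d]}$ is unique, since its roots are the $d$ roots of largest valuation. For $\varphi=+\infty$, the limit is therefore the divisor of [5, Theorem 4.1].

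To describe the iteration, put $f=X^{-d}P$ and translate $\nu$ and $\varphi$ accordingly. We are then in the setting of Section 3.2. Let $\alpha$ and $\beta$ be the restrictions of $\nu$ to $[-d,0]$ and $[0,n-d]$, so that $\nu=\alpha\otimes\beta$. For finite $\varphi$, let $\hat\alpha$ and $\hat\beta$ be given by Corollary 2.3. We write $a_i=X^{-d}A_i$ and $b_i=B_i$.

---

**Algorithm** `newton_step`

**Input:** an admissible pair $(a_i,b_i)$ with $f-a_ib_i\in\Lambda(\varphi)+\Lambda(\nu+m_i)$

**Output:** the pair $(a_{i+1},b_{i+1})$

1. Let $e$ be the rounding of $f-a_ib_i$ at $\varphi$. If $e=0$, return the input.
2. Apply Proposition 3.4 to the successive rounded residuals, with $m=m_i$, $\frac32m_i$ and $\frac94m_i$. Let $\delta$ be the sum of the three results, and let $c=\delta[0]$.
3. Return $a_i+(1-c)\delta_-$ rounded at $\hat\alpha$, and $b_i+\delta_+$ rounded at $\hat\beta$.

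---

When $\varphi=+\infty$, this step is run with $\nu+N$, $\alpha+N$ and $\beta+N$ in place of $\varphi$, $\hat\alpha$ and $\hat\beta$, where $N=\max(1,m_{i+1})$.

*Proof of Theorem 4.1.* Assume first that $\varphi$ is finite. We check the input condition by induction. The pair $(a_0,b_0)$ is admissible, and (2) gives
$$f-a_0b_0=-(a_0-1)(b_0-1)\in\Lambda(\nu+\kappa).$$

Suppose that the condition holds for $i$. By (R1), $e\in\Lambda(\nu+m_i)$. Since $m_{i+1}=2m_i+\kappa\le(3/2)^3m_i$, line 2 gives $\delta\in\Lambda(\nu+m_i)$ with
$$e-T\delta\in\Lambda(\varphi)+\Lambda(\nu+m_{i+1}).$$
Let $a^*$ and $b^*$ be the polynomials of line 3 before rounding. Expanding their product gives
$$a^*b^*=a_ib_i+T\delta+\delta_-w,\qquad w=\delta_+-c\,b^*.$$
The polynomial $w$ lies in $\Lambda(\nu+m_i)$ and is supported on $x\ge0$. Its constant term $c(1-b^*[0])$ has valuation at least $m_i+\kappa$. By (2), we get $\delta_-w\in\Lambda(\nu+2m_i+\kappa)$. By Corollary 2.3, rounding changes $a^*b^*$ by an element of $\Lambda(\varphi)$. Thus
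$$f-a_{i+1}b_{i+1}\in\Lambda(\varphi)+\Lambda(\nu+m_{i+1}).\tag{5}$$

The polynomials $a_i$ and $b_i$ are already rounded at $\hat\alpha$ and $\hat\beta$. For $i=0$ this holds because $\Lambda(\hat\alpha)$ and $\Lambda(\hat\beta)$ are contained in $\Lambda(\varphi)$. By (R2),
$$a_{i+1}-a_i,\quad b_{i+1}-b_i\ \in\ \Lambda(\nu+m_i).\tag{6}$$
In particular the new pair is admissible, which completes the induction.

By (6), the Newton functions of $a_i$ and $b_i$ do not change, and the sequence converges at the rate stated in (b). Passing to the limit in (5) gives (a). Once $m_i\ge D$ we have $e=0$. As $\kappa\ge n^{-2}$, this happens after $O(\log D)$ steps. Each step costs $\tilde O(D)$ by Propositions 3.2 and 3.4 and Corollary 2.3.

If $\varphi=+\infty$, all the errors due to finite precision in step $i$ lie in $\Lambda(\nu+m_{i+1})$. Hence (5) and (6) hold again, now with $\Lambda(\varphi)=0$. Step $i$ costs $\tilde O(n(1+m_{i+1}))$. The $m_i$ grow geometrically from $\kappa\ge n^{-2}$, so summing these costs proves (c). ∎

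### 4.2 Computing all the slope factors

Let $\nu$ have $s$ edges, with slopes $\sigma_j$ and lengths $n_j$. Let $\ell_j=\nu^{\sigma_j}$ be the line carrying the $j$-th edge. We call a polynomial *pure* if its constant term is nonzero and its Newton function is affine.

**Theorem 4.3.** *Let $\varphi$ be a nondegenerate Newton precision on $P$.*

*(a) Cut the polygon at vertices into $r$ pieces. In time $\tilde O(rD)$ one can compute $c\in K$ and monic polynomials $G_1,\dots,G_r$, whose polygons are translates of these pieces, such that $c\,G_1\cdots G_r\in P+\Lambda(\varphi)$.*

*(b) The same can be done in time $\tilde O(nN)$, where $N=1+\max(\varphi-\nu)$. This is $\tilde O(D)$ when $\varphi-\nu$ is concave.*

*(c) In time $\tilde O(D)$ one can compute $g_1,\dots,g_s$ such that each $g_j$ is exactly the $j$-th slope factor of some element of $P+\Lambda(\varphi)$.*

For (c), we will move errors to the coefficients on which the input has the fewest digits.

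**Lemma 4.4.** *Let $g$ be pure of slope $\sigma$ and degree $k\ge1$, and let $Z$ be an interval with $k$ points. Every Laurent polynomial $E$ is congruent modulo $g$ to a unique $E'$ supported on $Z$, and $v_\sigma(E')\ge v_\sigma(E)$.*

*Proof.* Cancel the terms above $Z$, from the top, using the leading term of $g$. Then cancel those below $Z$, from the bottom, using its constant term. Both terms attain $v_\sigma(g)$, so no step lowers $v_\sigma$. A nonzero multiple of $g$ cannot be supported on $Z$, which gives uniqueness. ∎

*Proof of Theorem 4.3.* (a) Suppose that $c\,G_1\cdots G_iB\in P+\Lambda(\varphi)$, and let $\beta=\mathrm{NF}(B)$. Apply Corollary 2.3 to the original pair $(\nu,\varphi)$. It gives $\hat\beta$ with $\sum(\hat\beta-\beta)=\tilde O(D)$, such that $B$ only matters modulo $\Lambda(\hat\beta)$. At that precision, normalize $B$ and split it at the next vertex by Theorem 4.1. At the last stage, just make it monic. The scalars are collected in $c$, which is needed to relative precision $\max h\le D$. There are $r$ stages, each of cost $\tilde O(D)$.

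(b) Work at precision $\nu+N$. Split at the middle cut, and treat the two factors recursively at the same relative precision $N$. The last assertion of Corollary 2.3 justifies this. There are $O(\log n)$ levels, each of cost $\tilde O(nN)$. A nonnegative concave function on $[0,n]$ has sum at least $n/2$ times its maximum, which gives the second claim.

(c) Let $N_j$ be the $n_j$-th smallest value of $\varphi-\ell_j$ on $[0,n]$, counted with multiplicity. This function is convex, so $N_j$ is found in time $O(n_j+\log n)$. Moreover, there is an interval with $n_j$ points on which $\varphi\le\ell_j+N_j$. We have $1\le N_j\le D$.

Define the *level* of the edge as the power of two $m$ with $m\le N_j<2m$, and put $U_j=U_\nu(\sigma_j,2m)$.

Let $U\supset U_j$ be an interval. The Newton function $\nu_U$ of $P|_U$ is at least $\nu$, and the $j$-th edge of $\nu$ is also an edge of $\nu_U$. We claim that it suffices to find a monic pure polynomial $g$, of slope $\sigma_j$ and degree $n_j$, dividing an element of
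$$P|_U+\Lambda(\varphi)+\Lambda(\ell_j+N_j).\tag{7}$$
Indeed, $P-P|_U\in\Lambda(\ell_j+N_j)$. By Lemma 4.4, every element of $\Lambda(\ell_j+N_j)$ is congruent modulo $g$ to an element of $\Lambda(\varphi)$. So $g$ divides an element of $P+\Lambda(\varphi)$, and is necessarily its $j$-th slope factor.

Call an edge of level $m$ *short* if $|U_\nu(\sigma_j,m/2)|\ge2n_j$, and *long* otherwise.

*Short edges.* Fewer than $n_j$ points satisfy $\varphi-\ell_j<N_j$. Hence $h\ge m/2$ on at least half of $U_\nu(\sigma_j,m/2)$. By Lemma 2.1(a),
$$m|U_j|\le8m\,|U_\nu(\sigma_j,m/2)|\le32\sum_{x\in U_j}h(x).$$
Let $V_m$ be the union of the $U_j$ over the short edges of level $m$. Passing to a thin subfamily gives $m|V_m|\le64D$.

For each maximal interval $U$ of $V_m$, divide $P|_U$ by its lowest power of $X$ and split it at all its vertices by (b), at relative precision $2m$. The error on $P|_U$ lies in $\Lambda(\nu_U+2m)$, which is contained in $\Lambda(\ell_j+N_j)$ for every edge of level $m$. This achieves (7) for all the short edges of level $m$, in time $\tilde O(m|V_m|)=\tilde O(D)$. There are $O(\log D)$ levels.

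*Long edges.* Take $U=U_j$. Apply (a) to $P|_U$ at precision $\max(\varphi,\nu_U+1)$, cutting only at the endpoints of the $j$-th edge. There are at most three pieces, so this achieves (7) in time $\tilde O(\sum_{U_j}h)$.

By Lemma 2.1(a), $|U_j|<16n_j$. If $x\in U_j$ and $2^k\le n_j<2^{k+1}$, the edge therefore lies within distance $2^{k+5}$ of $x$. For given $x$ and $k$ there are at most $64$ such edges. Each point thus belongs to $O(\log n)$ of these intervals, and the total cost is $\tilde O(D)$. ∎

The relative precision to attach to these outputs is explicit.

**Proposition 4.5.** *Let $\varphi$ be a nondegenerate precision, convex or not. Let $g$ and $g'$ be the $j$-th slope factors of $P$ and of $P'\in P+\Lambda(\varphi)$. Then*
$$v_{\sigma_j}(g-g')-v_{\sigma_j}(g)\ge\min_x\big(\lceil\varphi(x)\rceil-\ell_j(x)\big),$$
*and equality holds for some $P'$.*

*Proof.* Write $v=v_{\sigma_j}$. Let $\bar v(F)$ be the valuation of the representative of $F$ modulo $g'$ supported on $[0,n_j-1]$. Lemma 4.4 gives $\bar v(GF)\ge v(G)+\bar v(F)$. Equality holds when $G$ is a monomial, as one sees by also multiplying by $G^{-1}$. It therefore holds whenever a single term of $G$ attains $v(G)$.

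This applies to $C=P/g$, which has no edge of slope $\sigma_j$. From $P-P'\equiv(g-g')C\pmod{g'}$ we obtain
$$v(g-g')+v(C)=\bar v(P-P')\ge v(P-P'),$$
with equality when $P-P'$ is a monomial. It remains to subtract $v(P)=v(g)+v(C)$. ∎

In particular, an input at relative precision $N\ge1$ yields every slope factor at relative precision $N$, in time $\tilde O(nN)$.

Over $k((t))$, with separable edge polynomials, one may then apply Weimann's theorem to each pure factor from Theorem 4.3(b), using its own slope, for which $H_0=0$. This gives the irreducible factorization modulo $\Lambda(\nu+N)$ in time $\tilde O(nN)$, plus the factorizations over $k$. The requirement that the precision exceed the height of a strip containing $\nu$ has disappeared.

**Remark 4.6.** The algorithms of [5] take an exactly monic input, that is, $\varphi(n)=+\infty$. To cover this case, replace $\varphi(n)$ by $\nu(n)+2\max_{x<n}h(x)$. This keeps $\varphi$ convex and at most triples the size of the input. Any element of the new class, divided by its leading coefficient, lies in the original class.

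### 4.3 Jagged precision

The minimum in Proposition 4.5 depends only on the lower convex hull of $\lceil\varphi\rceil$. So Theorem 4.3(c) reaches the optimal *relative* precision in quasi-linear time even for jagged input. Finding an exact factor of an element of the class is a different matter.

**Theorem 4.7.** *Let $k$ be an infinite field, $K=k((t))$, and $\omega$ the exponent of matrix multiplication over $k$. For each $m\ge2$ there are a Newton function $\nu$ with two edges and a nondegenerate jagged precision $\varphi$, with $D=O(m^2)$, having the following property.*

*Any algebraic computation tree over $k$ which, given $P$ with $\mathrm{NF}(P)=\nu$, returns the first slope factor of some element of $P+\Lambda(\varphi)$ performs at least $m^\omega/2$ multiplications and divisions on some input.*

*Proof.* Put $d=(m+1)^2$, $n=d+m$, and $x_l=l(m+1)$ for $1\le l\le m$. Let $\varphi=2m$ at the points $x_l$ and on $[d-m,n]$, and $\varphi=1$ elsewhere. Consider the inputs
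$$P=1+\sum_{l,i=1}^mu_{l,i}X^{x_l-i}+X^d+t^m\sum_{i=1}^mw_iX^{d+i},\qquad w_i=\sum_{e=0}^{m-1}w_{i,e}t^e,$$
with $u_{l,i},w_{i,e}\in k$ and $w_{m,0}\ne0$. Their polygon has slope $0$ on $[0,d]$ and slope $1$ on $[d,n]$, and $D=O(m^2)$.

*Relations satisfied by the output.* Let $A\in W[X]$ be the output, and let $P'=AB\in P+\Lambda(\varphi)$. Since $A$ is monic, $B\in W[X]$ and
$$P'[d+i]=B[i]+\sum_{j>i}B[j]\,A[d+i-j]\qquad(0\le i\le m).\tag{8}$$
Descending induction on $i$ gives $B\equiv1\pmod{t^m}$, hence $A\equiv P'\pmod{t^m}$. In particular $A[x_l-i]\equiv u_{l,i}\pmod t$, and $A[d-i]\equiv0\pmod{t^m}$ for $1\le i\le m$. Using (8) again, we get
$$B\equiv1+t^m\sum_iw_iX^i\pmod{t^{2m}}.$$
Write $A_{x,e}$ for the digit of $t^e$ in $A[x]$. The condition $P'[x_l]\equiv0\pmod{t^{2m}}$ now gives
$$-A_{x_l,m+e}=\sum_{i=1}^m\sum_{r=0}^eA_{x_l-i,r}\,w_{i,e-r}\qquad(0\le e<m).\tag{9}$$
The terms with $r=0$ form the matrix product $uw$. The other terms involve digits that the algorithm is free to choose, and we must eliminate them.

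*Bilinear parts.* On a dense open set of inputs the tree follows a single path, with $M$ multiplications and divisions. Along this path the digits of $A$ are rational functions of $(u,w)$, and they satisfy the above relations identically.

We use Strassen's method for removing divisions [4, Chapters 7 and 14]. Expand all intermediate results at a point of this open set, in the increments $(\dot u,\dot w)$. Denote by $z^{ab}$ the part of $z$ of bidegree $(a,b)$. A product $z=yy'$ satisfies
$$z^{11}=y^{00}y'^{11}+y^{11}y'^{00}+y^{10}y'^{01}+y^{01}y'^{10}.$$
For a quotient $y=z/y'$, the same identity can be solved for $y^{11}$. Hence all parts of bidegree $(1,1)$ lie in the span of $2M$ products of a linear form in $\dot u$ by a linear form in $\dot w$.

Take the part of bidegree $(1,1)$ in (9). The terms $A_{x,r}^{11}w_{i,e-r}^{00}$ belong to this span, and therefore so do the forms
$$\Phi_{l,e}=\sum_{i=1}^m\sum_{r=0}^eA^{10}_{x_l-i,r}(\dot u)\,\dot w_{i,e-r}.$$
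The bilinear map $\Phi$ thus has rank at most $2M$.

*Degeneration.* Replace each $\dot w_{i,e}$ by $\varepsilon^{-e}\dot w_{i,e}$, and multiply $\Phi_{l,e}$ by $\varepsilon^e$. Since $A^{10}_{x_l-i,0}=\dot u_{l,i}$, the result is
$$\sum_i\dot u_{l,i}\dot w_{i,e}+O(\varepsilon).$$
The product of $m\times m$ matrices therefore has border rank at most $2M$. By Bini's theorem [4, Chapter 15], this border rank is at least $m^\omega$. ∎

Thus the bound $\tilde O(D)$ of Theorems 4.1 and 4.3(c) cannot extend to jagged precision, in this model of computation, unless $\omega=2$.
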